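\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title[Irreducibility of the Fermi variety]{A short proof of the irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-\Delta+V$ be a discrete Schr\"odinger operator on $\Z^d$, $d\geq2$, with a complex periodic potential whose periods have no common factor. W.~Liu proved that, modulo periodicity, its Bloch variety and all of its Fermi varieties are irreducible, with one possible exception: for $d=2$, the Fermi variety at the mean value of $V$ may have two components. We give a short proof of this theorem, based on unique factorization and the additivity of degrees.

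The argument extends to periods with greatest common divisor $m>1$. In that case at most $m$ energies are exceptional for $d\geq3$, and at most $2m$ for $d=2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Many spectral questions about a periodic operator depend on whether its complexified dispersion relation, and the slices of that relation at fixed energy, are irreducible. The exclusion of embedded eigenvalues by Kuchment and Vainberg \cite{KV} is a prominent example, and \cite{Ku} describes others. This paper simplifies the proof of the basic irreducibility theorem for the lattice $\Z^d$.

Fix $d\geq2$ and positive integers $q_1,\dots,q_d$, and put
\[
Q=q_1\cdots q_d,\qquad m=\gcd(q_1,\dots,q_d),\qquad \Gamma=q_1\Z\oplus\cdots\oplus q_d\Z .
\]
Let $V:\Z^d\to\C$ be $\Gamma$-periodic, and let $[V]$ be its mean over the cell $W=\{n\in\Z^d:0\leq n_j<q_j\}$. With $\mathbf e_1,\dots,\mathbf e_d$ the coordinate vectors, the operator under study is
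\[
H_0=-\Delta+V,\qquad (\Delta u)(n)=\sum_{j=1}^d\bigl(u(n+\mathbf e_j)+u(n-\mathbf e_j)\bigr).
\]
For $z\in(\C^\star)^d$, where $\C^\star=\C\setminus\{0\}$, the operator $H_0$ acts on the $Q$-dimensional space
\[
E_z=\{u:\Z^d\to\C \;:\; u(n+q_j\mathbf e_j)=z_ju(n)\text{ for all }n\text{ and }j\}.
\]

\begin{definition}
The \emph{Bloch variety} $B(V)$ is the set of $(k,\lambda)\in\C^d\times\C$ such that $\lambda$ is an eigenvalue of $H_0$ on $E_z$, where $z_j=e^{2\pi ik_j}$. The \emph{Fermi variety} at energy $\lambda$ is $F_\lambda(V)=\{k:(k,\lambda)\in B(V)\}$.
\end{definition}

Both are analytic sets invariant under $k\mapsto k+\Z^d$. We count their irreducible components \emph{modulo periodicity}, that is, up to these translations. It was conjectured that in this sense $B(V)$ is irreducible \cite[Conjecture 5.17]{Ku}, and that so is $F_\lambda(V)$ for all but finitely many $\lambda$ \cite[Conjecture 12]{KV}, \cite[Conjecture 5.35]{Ku}. For $m=1$, Liu \cite{Liu} settled both conjectures by proving the next three theorems.

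\begin{theorem}\label{t1}
If $m=1$ and $d\geq3$, then $F_\lambda(V)/\Z^d$ is irreducible for every $\lambda\in\C$.
\end{theorem}

\begin{theorem}\label{t2}
If $m=1$, $d=2$ and $F_\lambda(V)/\Z^2$ is reducible, then $\lambda=[V]$ and there are exactly two irreducible components.
\end{theorem}

\begin{theorem}\label{t3}
The Bloch variety $B(V)$ is irreducible modulo periodicity.
\end{theorem}

\begin{remark}
The exception in Theorem \ref{t2} occurs for constant potentials, and also for some nonconstant real ones \cite{BFL}. Theorem \ref{t3} holds for every $m$, as was shown in \cite{FLM1}.
\end{remark}

The first results were obtained by compactifying the varieties. They are due to B\"attig \cite{Ba1} and Gieseker, Kn\"orrer and Trubowitz \cite{GKT} for $d=2$, and to B\"attig \cite{Ba2} for $d=3$.

Liu works instead with the defining Laurent polynomial. He shows that the zero set of each factor accumulates at one of two points at infinity, and that the asymptotics at both points are irreducible. This leaves at most two factors, which he analyzes by clearing denominators and counting degrees. Fillman, Liu and Matos \cite{FLM2} turned this scheme into a general criterion. Faust and Lopez Garcia \cite{FLG} gave a criterion in terms of Newton polytopes, in the tradition of Ostrowski and Gao \cite{Gao}. It combines an irreducible facial polynomial with the theory of indecomposable polytopes \cite{Sh}. The Newton polytope in our problem is a cross-polytope, which is indecomposable up to homothety for $d\geq3$ but not for $d=2$.

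Our proof uses a single homogeneous component and treats all $d\geq2$ together. After the substitution $z_j=w_j^{q_j}$, the defining polynomial has degree at most $Q$ with respect to every weight $\varepsilon\in\{\pm1\}^d$. Its top homogeneous component is irreducible as a polynomial in $z$, so in any factorization one factor inherits all of it. That factor contains $w_1^Q,\dots,w_d^Q$, and so it already has degree $Q$ for every nonconstant $\varepsilon$. The exponents of the other factor must then be orthogonal to all nonconstant sign vectors. These vectors span $\mathbb R^d$ when $d\geq3$, and they span a line when $d=2$.

This observation, Lemma \ref{key}, is the source of the simplification. It removes the analysis of zero sets at infinity, the second asymptotic expansion and the preliminary bound on the number of factors, and it requires no theory of polytopes. The other ingredients are known, and we reprove them. The Fourier representation is standard. The orbit argument in Lemma \ref{orbit}, and the use of the terms of degree $Q-1$ to detect $[V]$, come from \cite{Liu}. Playing one irreducible face against the shape of the Newton polytope is the idea of \cite{FLG}. Our proof of Theorem \ref{t3} is a condensed form of the one in \cite{FLM1}.

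Lemma \ref{key} does not need $m=1$. This leads to the following extension, which we have not found in the literature. It proves the second conjecture above for arbitrary periods.

\begin{theorem}\label{t4}
For any $m$, the variety $F_\lambda(V)/\Z^d$ is irreducible for all $\lambda$ outside a set of at most $m$ points if $d\geq3$, and of at most $2m$ points if $d=2$.
\end{theorem}

\section{Main results}

Let $\mathcal D(z)$ be the matrix of $H_0$ on $E_z$ in the coordinates $\{u(n)\}_{n\in W}$, and let
\[
\cP(z,\lambda)=\det(\mathcal D(z)-\lambda I)\in\C[z_1^{\pm1},\dots,z_d^{\pm1}][\lambda].
\]
Then $B(V)$ is the set where $\cP(e^{2\pi ik_1},\dots,e^{2\pi ik_d},\lambda)=0$. Laurent polynomials form a unique factorization domain whose units are the monomials $cz^a$, $c\neq0$. Irreducibility of Laurent polynomials always refers to this ring. As in \cite{Liu}, the geometric statements come from stronger algebraic ones.

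\begin{theorem}\label{p1}
If $m=1$ and $d\geq3$, then $\cP(\cdot,\lambda)$ is irreducible for every $\lambda\in\C$.
\end{theorem}

\begin{theorem}\label{p2}
If $m=1$, $d=2$ and $\cP(\cdot,\lambda)$ is reducible, then $\lambda=[V]$ and $\cP(\cdot,\lambda)$ is the product of two non-associated irreducible factors.
\end{theorem}

\begin{theorem}\label{p3}
For any $m$, $\cP$ is irreducible in $\C[z_1^{\pm1},\dots,z_d^{\pm1}][\lambda]$.
\end{theorem}

For the last statement, let $\Lambda^\pm(V)$ consist of the means of $V$ over the $m$ sets
\[
\{n\in W: n_1\pm n_2+n_3+\dots+n_d\equiv r \pmod m\},\qquad r=0,\dots,m-1.
\]

\begin{theorem}\label{p4}
For any $m$, $\cP(\cdot,\lambda)$ is irreducible if $d\geq3$ and $\lambda\notin\Lambda^+(V)$, or if $d=2$ and $\lambda\notin\Lambda^+(V)\cup\Lambda^-(V)$.
\end{theorem}

Theorems \ref{t1}--\ref{t4} follow from Theorems \ref{p1}--\ref{p4} by a standard fact.

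\begin{proposition}
The number of irreducible components of $F_\lambda(V)$ modulo periodicity is the number of non-associated irreducible factors of $\cP(\cdot,\lambda)$. The same holds for $B(V)$ and $\cP$.
\end{proposition}

\begin{proof}
By the Nullstellensatz, non-associated irreducible factors define distinct irreducible algebraic hypersurfaces. The regular locus of such a hypersurface $X$ is connected in the usual topology \cite[Chapter VII, \S2]{Sf}. The map $k\mapsto z$ is a covering with deck group $\Z^d$, so $\Z^d$ permutes the connected components of the preimage of this locus transitively. Their closures are the irreducible components of the preimage of $X$ \cite[\S5]{Ch}.
\end{proof}

Sections \ref{sF} and \ref{sP} contain the Fourier representation of $\cP$ and its first consequences. Theorems \ref{p1}--\ref{p3} are proved in Section \ref{sM}. Section \ref{sG} proves Theorem \ref{p4} and is not needed for Liu's theorems.

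\section{Discrete Floquet--Bloch transform}\label{sF}

Let $\mu$ be the group of all $\rho\in(\C^\star)^d$ with $\rho_j^{q_j}=1$ for every $j$. It has $Q$ elements and acts on $w\in(\C^\star)^d$ by $\rho w=(\rho_1w_1,\dots,\rho_dw_d)$. Using multi-index notation, set
\[
\ell_\rho=\sum_{j=1}^d\rho_jw_j,\qquad \ell^*_\rho=\sum_{j=1}^d(\rho_jw_j)^{-1},\qquad \hat V(\rho)=\frac1Q\sum_{n\in W}V(n)\rho^{-n},
\]
and
\[
\Phi(w)=(-1)^Q\,\cP(w_1^{q_1},\dots,w_d^{q_d},\lambda).
\]

\begin{lemma}\label{floquet}
Let $M$ be the constant matrix $\bigl(\hat V(\rho\sigma^{-1})\bigr)_{\rho,\sigma\in\mu}$, whose diagonal entries all equal $[V]$. Then
\begin{equation}\label{det}
\Phi=\det\bigl(\operatorname{diag}(\ell_\rho+\ell_\rho^*)_{\rho\in\mu}+\lambda I-M\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_j=w_j^{q_j}$. The functions $n\mapsto\rho^n$ are the characters of $\Z^d/\Gamma$, so the functions $u_\rho(n)=\rho^nw^n$ form a basis of $E_z$. We have $\Delta u_\rho=(\ell_\rho+\ell^*_\rho)u_\rho$. Fourier inversion gives $V(n)=\sum_\rho\hat V(\rho)\rho^n$, and hence $Vu_\sigma=\sum_\rho\hat V(\rho\sigma^{-1})u_\rho$. So the matrix in \eqref{det} represents $\lambda-H_0$.
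\end{proof}

\section{Preparations}\label{sP}

We use the following notation and elementary facts.

\begin{enumerate}
\item Let $S=\C[w_1^{\pm1},\dots,w_d^{\pm1}]$, and let $R=\C[w_1^{\pm q_1},\dots,w_d^{\pm q_d}]$ be its subring of $\mu$-invariant elements. Factoring $\cP(\cdot,\lambda)$ is the same as factoring $\Phi$ in $R$.

\item The \emph{degree} of $w^a$ is $a_1+\dots+a_d$. For $0\neq f\in S$, we write $f_s$ for the homogeneous component of degree $s$, and $f^+$ for the nonzero component of highest degree. Then $(fg)^+=f^+g^+$, and $f\in R$ implies $f^+\in R$.

\item For $\varepsilon\in\{\pm1\}^d$, let $\deg_\varepsilon f$ be the maximum of $\varepsilon\cdot a$ over the exponents $a$ of $f$. Since $S$ is a domain, $\deg_\varepsilon(fg)=\deg_\varepsilon f+\deg_\varepsilon g$. In particular, lowest degrees add under multiplication.

\item Let $\ell=w_1+\dots+w_d$ and $h=\prod_{\rho\in\mu}\ell_\rho\in R$. Each $\ell_\rho$ is a linear form and not a monomial, so it is prime in $S$. Two of these primes, $\ell_\rho$ and $\ell_\sigma$, are associated exactly when they are proportional, that is, when $\rho\sigma^{-1}$ lies in
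\[
K=\{(t,\dots,t):t^m=1\}.
\]
For $m=1$ they are therefore pairwise non-associated.
\end{enumerate}

\begin{lemma}\label{facts}
The polynomial $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] $\deg_\varepsilon\Phi\leq Q$ for all $\varepsilon\in\{\pm1\}^d$.
\item[(b)] $\Phi^+=\Phi_Q=h$, and each of $w_1^Q,\dots,w_d^Q$ occurs in $h$.
\item[(c)] If $m=1$ and $\ell$ divides $\Phi$ in $S$, then $\lambda=[V]$.
\end{itemize}
\end{lemma}

\begin{proof}
Each entry of the $Q\times Q$ matrix in \eqref{det} is a linear combination of $1$ and the $w_j^{\pm1}$, which gives (a). The only terms of degree one are the $\ell_\rho$ on the diagonal. This gives (b), and also
\[
\Phi_{Q-1}=(\lambda-[V])\sum_{\rho\in\mu}\ \prod_{\sigma\neq\rho}\ell_\sigma .
\]
If the homogeneous polynomial $\ell$ divides $\Phi$, then it divides $\Phi_{Q-1}$. For $m=1$ it divides all but exactly one of the products in the sum, so $\lambda=[V]$.
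\end{proof}

\section{Proof of Theorems \ref{p1}, \ref{p2} and \ref{p3}}\label{sM}

\begin{lemma}\label{orbit}
If $m=1$, then $h$ is irreducible in $R$.
\end{lemma}

\begin{proof}
Let $h=fg$ with $f,g\in R$. The prime $\ell$ divides one of the factors, say $f$. Since $f$ is $\mu$-invariant, every $\ell_\rho$ divides $f$. These primes are pairwise non-associated, so $h$ divides $f$ and $g$ is a monomial.
\end{proof}

\begin{lemma}\label{key}
Let $m$ be arbitrary, and suppose that $\Phi=fg$ in $S$ with $g^+=1$. If $d\geq3$, then $g=1$. If $d=2$, then $g$ is a polynomial in $(w_1w_2)^{-1}$.
\end{lemma}

\begin{proof}
We have $f^+=h$, so $w_1^Q,\dots,w_d^Q$ all occur in $f$. Let $\varepsilon\in\{\pm1\}^d$ have entries of both signs. Then
\[
\deg_{\pm\varepsilon}g=\deg_{\pm\varepsilon}\Phi-\deg_{\pm\varepsilon}f\leq Q-Q=0 .
\]
Hence $\varepsilon\cdot a=0$ for every exponent $a$ of $g$. Put $s=a_1+\dots+a_d$, and take $\varepsilon$ with a single $-1$, in position $j$. This gives $2a_j=s$ for every $j$, and summing over $j$ gives $2s=ds$. If $d\geq3$, then $s=0$ and so $a=0$. If $d=2$, then $a_1=a_2$, and $s\leq0$ because $g^+=1$.
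\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{p1} and \ref{p2}]
Suppose that $\Phi$ is a product of two or more irreducible elements of $R$. Their top components multiply to $h$. By Lemma \ref{orbit}, one of these irreducible factors, $g$, has a monomial as its top component. Dividing $g$ by that monomial, we get
\[
\Phi=fg,\qquad f,g\in R,\qquad f^+=h,\qquad g^+=1,\qquad g\text{ irreducible in }R.
\]
For $d\geq3$, Lemma \ref{key} gives $g=1$, a contradiction. This proves Theorem \ref{p1}.

For $d=2$, the lemma says that $g$ is a nonconstant polynomial in $(w_1w_2)^{-1}$. Since $g\in R$, only powers divisible by both $q_1$ and $q_2$, hence by $Q$, can occur. So the lowest degree of $g$ is at most $-2Q$. The lowest degree of $\Phi$ is at least $-Q$ by Lemma \ref{facts}(a), so that of $f$ is at least $Q$. Therefore $f=f^+=h$, and
\begin{equation}\label{split}
\Phi=hg .
\end{equation}
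Both factors are irreducible in $R$. They are not associated, because $g^+$ is a monomial and $h^+=h$ is not. Finally, $\ell$ divides $\Phi$, so $\lambda=[V]$ by Lemma \ref{facts}(c).
\end{proof}

\begin{remark}
The proof also identifies the reducible case. In \eqref{split}, the lowest degree of $g$ cannot be less than $-2Q$, so $g=1+c(w_1w_2)^{-Q}$. Thus
\[
\Phi=\Phi_Q+\Phi_{-Q}=\prod_\rho\ell_\rho+\prod_\rho\ell^*_\rho,
\]
which does not depend on $V$. The zero potential at $\lambda=0$ is a reducible case, since there $\Phi=h\prod_\rho\bigl(1+(\rho_1\rho_2w_1w_2)^{-1}\bigr)$. So for $d=2$ and $m=1$, every reducible Fermi variety equals $F_0(\mathbf 0)$, as was found in \cite{Liu}.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{p3}]
Regard $\lambda$ as a further variable of degree one. By \eqref{det}, $\Phi\in R[\lambda]$ is monic of degree $Q$ in $\lambda$, and its top component is now $\prod_\rho(\lambda+\ell_\rho)$. Let $\Phi=fg$ in $R[\lambda]$. One of $f^+$ and $g^+$, say $f^+$, vanishes at $\lambda=-\ell$. By $\mu$-invariance, $f^+$ has the $Q$ distinct roots $\lambda=-\ell_\rho$ in the domain $S$. So $f$ has degree $Q$ in $\lambda$, and $g$ is independent of $\lambda$. As $\Phi$ is monic, $g$ is a unit.
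\end{proof}

\section{Proof of Theorem \ref{p4}}\label{sG}

For $m>1$ the polynomial $h$ is no longer irreducible in $R$. We replace Lemma \ref{orbit} by the argument of Eisenstein's criterion, applied at the prime $\ell$.

\begin{lemma}\label{eis}
If $\ell$ divides $\Phi_{Q-m}$, then $\lambda\in\Lambda^+(V)$.
\end{lemma}

\begin{proof}
Modulo $\ell$, the $m$ rows of \eqref{det} indexed by $K$ have no terms of degree one. To reach degree $Q-m$, every other row must contribute its diagonal term $\ell_\rho$. Hence
\[
\Phi_{Q-m}\equiv\det(\lambda I-M_K)\prod_{\rho\notin K}\ell_\rho\pmod\ell,
\]
where $M_K$ is the $K\times K$ block of $M$. The product is not divisible by $\ell$, so $\lambda$ is an eigenvalue of $M_K$. This matrix is circulant, with eigenvalues
\[
\sum_{t^m=1}\hat V(t,\dots,t)\,t^r=\frac mQ\sum_{\substack{n\in W\\ n_1+\dots+n_d\equiv r\ (\mathrm{mod}\ m)}}V(n),\qquad r=0,\dots,m-1.
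\]
These are the elements of $\Lambda^+(V)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{p4}]
Let $\lambda\notin\Lambda^+(V)$, and suppose that $\Phi=fg$ with non-units $f,g\in R$. All degrees occurring in $R$ are multiples of $m$. Therefore
\[
\Phi_{Q-m}=f^+g'+f'g^+,
\]
where $f'$ and $g'$ are the components of $f$ and $g$ lying $m$ degrees below the top. By Lemma \ref{eis}, $\ell$ fails to divide one of $f^+$ and $g^+$, say $g^+$. By invariance, no $\ell_\rho$ divides $g^+$. Since $g^+$ divides $h$, it is a monomial, and we may assume that $g^+=1$. For $d\geq3$, Lemma \ref{key} gives $g=1$, a contradiction.

Let $d=2$. By Lemma \ref{key}, $g$ is a nonconstant polynomial in $(w_1w_2)^{-1}$ with constant term $1$. The reflection $n_2\mapsto-n_2$ shows that $\check\Phi(w)=\Phi(w_1,w_2^{-1})$ is the determinant \eqref{det} of the potential $\check V(n)=V(n_1,-n_2)$. Its factor $\check g(w)=g(w_1,w_2^{-1})\in R$ is homogeneous and not a monomial. So $\check g$ divides both $\check\Phi_Q=h$ and $\check\Phi_{Q-m}$. It follows that $\check g$ is divisible by some $\ell_\rho$, and then by $\ell$, by invariance. Lemma \ref{eis}, applied to $\check V$, gives $\lambda\in\Lambda^+(\check V)=\Lambda^-(V)$.
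\end{proof}

\begin{remark}
Energies other than $[V]$ can be exceptional when $m>1$. Take $q_1=q_2=2$ and the checkerboard potential $V(n)=(-1)^{n_1+n_2}$, whose degenerate band edges are discussed in \cite{FK}. Here $[V]=0$ and $\Lambda^\pm(V)=\{1,-1\}$. Formula \eqref{det} gives
\[
\cP(z,\pm1)=(z_1+z_1^{-1}-z_2-z_2^{-1})^2,
\]
which vanishes on the two curves $z_1=z_2$ and $z_1z_2=1$.
\end{remark}

\end{document}
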